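\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\G}[1]{\mathbf{G}_{#1}}
\newcommand{\Age}{\operatorname{Age}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cb}{\operatorname{rk}_{\mathrm{CB}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sg}{\sigma^1_1}
\newcommand{\dl}{\delta^1_2}
\newcommand{\ck}{\omega_1^{CK}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\res}{{\restriction}}
\newcommand{\vhi}{\varphi}

\title{Classification of G\"odel Logics}
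\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when two sets of truth values give the same first-order G\"odel logic. The class of countable linear orderings which embed continuously into the set below $1$ is a complete invariant for the entailment relation. It is also a complete invariant for the logic if the Cantor--Bendixson rank is smaller than the least $\Sigma^1_1$-reflecting ordinal, and this bound is exact. At arbitrary rank, the existential second-order theory of this class is a complete invariant. We locate every G\"odel logic in the analytical hierarchy, and we compute the two ordinals asked for by Beckmann, Goldstern and Preining: $\omega_1^G=\dl+2$ and $\omega_1^{GCB}=\dl+1$. Finally, linear Kripke frames of size $\aleph_1$ yield continuum many logics.
\end{abstract}

\section{Introduction}

Every closed set $V$ with $\{0,1\}\subseteq V\subseteq[0,1]$ determines a first-order G\"odel logic $\G V$. Beckmann, Goldstern and Preining \cite{BGP} proved that only countably many logics arise in this way. Their argument counts the logics without identifying them. This paper is about the question that remains: `Which G\"odel logics are there?' We want to know when $\G V=\G W$, when $\G W\subseteq\G V$, and how complicated $\G V$ is.

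Call the \emph{age} of $V$ the class of countable linear orderings with endpoints which have a strictly increasing continuous map into $V\setminus\{1\}$ sending the least element to $0$. It is not hard to see that a larger age gives a smaller logic.

Our main result, Theorem~\ref{main}, is the converse. For entailment relations it holds without restriction. For logics, $\G W\subseteq\G V$ is equivalent to $\Age(V)\subseteq\Age(W)$, and $\G V=\G W$ to $\Age(V)=\Age(W)$, whenever $V$ has rank less than the first $\Sigma^1_1$-reflecting ordinal $\sg$. Here $W$ is arbitrary. This covers every $V$ with a hyperarithmetical description, and much more. At rank $\sg$ the criterion fails. What is true at all ranks is that $\G V$ records exactly which existential second-order sentences have a model in the age of $V$.

The same methods show that, with one known exception, the place of $\G V$ in the analytical hierarchy depends only on a rank of $V$. As this rank grows, the logic is recursively enumerable, then $\Pi^1_1$-complete, then properly $\Delta^1_2$, and finally $\Pi^1_2$-complete (Theorem~\ref{complexity}). We also answer the closing questions of \cite{BGP}, on the ranks needed to obtain all G\"odel logics (Theorem~\ref{ordinals}), and show that their countability theorem fails for Kripke frames of size $\aleph_1$ (Theorem~\ref{continuum}).

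The combinatorial input is the continuous version of Laver's theorem \cite{Laver}, proved by van Engelen, Miller and Steel \cite{EMS} and, for closed orderings, again in \cite{BGP}. We use it to describe each countable closed ordering, up to mutual embeddability, by a finite expression in ordinals. For plain embeddability such descriptions are due to Montalb\'an \cite{Mon05,Mon06}, and we borrow his idea of listing minimal excluded orderings. We then show that the ordinals below $\sg$ can be defined in a way that a single sentence of G\"odel logic can express. Earlier work on G\"odel logics is discussed in Section~\ref{sec:goedel}.

\subsection{Basic concepts}

\begin{definition}
Linear orderings carry the order topology, and sets of reals the usual topology. On compact sets of reals the two agree. An \emph{embedding} is a strictly increasing continuous map. We write $A\preceq B$ if $A$ embeds into $B$, and $A\preceq_0B$ if some embedding preserves the least element. A \emph{chain} is a countable linear ordering with a least and a greatest element. A \emph{cclo} (countable closed linear ordering) is a chain isomorphic to a compact subset of $\R$.
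\end{definition}

Let $V\subseteq\R$ be closed, with Cantor--Bendixson derivatives $V^{(\alpha)}$ and perfect kernel $\ker V$. The \emph{rank} of $x\in V\setminus\ker V$ is the largest $\alpha$ with $x\in V^{(\alpha)}$, and $\cb(V)$ is the supremum of these ranks. In a cclo the supremum is attained, at finitely many points, so our convention agrees with \cite{BGP}. Embeddings between cclo's do not lower the rank of a point. Derivatives commute with finite unions of closed sets. A countable closed set has no subset ordered like $\Q$.

A quasi-ordering is a \emph{wqo} if every sequence $(q_n)$ has $i<j$ with $q_i\le q_j$. Every subset of a wqo then has finitely many members such that each member lies above one of them. Also, in any sequence, all but finitely many entries lie below infinitely many later entries.

\begin{theorem}[\cite{EMS,BGP}]\label{wqo}
The cclo's with at least two points are wqo under embeddings which preserve both endpoints. In particular $\preceq$ and $\preceq_0$ are wqo's on the cclo's.
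\end{theorem}

All pointclasses are lightface unless a parameter is mentioned. Countable orderings are coded by copies on subsets of $\omega$, and closed sets by the rational intervals they miss. The least ordinals without a recursive code and without a $\Delta^1_2$ code are $\ck$ and $\dl$. Note that $\omega^{\dl}=\dl$. We use the usual closure properties of $\Sigma^1_1$ and $\Sigma^1_2$ and the following results; see \cite{Mos}, and \cite{Kechris} for~(c).

\begin{fact}\label{dst}
\begin{enumerate}
\item[(a)] Every nonempty $\Sigma^1_2$ set has a $\Delta^1_2$ member. For $n=1,2$, substituting a $\Delta^1_n$ real into a $\Sigma^1_n$ relation gives a $\Sigma^1_n$ relation.
\item[(b)] For every $\Sigma^1_1$ set $S$ there are linear orderings $K_x$, uniformly recursive in $x$, such that $x\notin S$ iff $K_x$ is a well-ordering.
\item[(c)] If $R(x,\pi)$ is $\Sigma^1_1$, then so is `$R(x,\pi)$ holds for a nonmeager set of permutations $\pi$ of $\omega$'.
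\end{enumerate}
\end{fact}

\begin{definition}[\cite{RA}]
A limit ordinal $\alpha>\omega$ is \emph{$\Sigma^1_1$-reflecting} if every existential second-order statement with parameters which is true in $(L_\alpha,\in)$ is true in some $(L_\beta,\in)$, $\beta<\alpha$, containing the parameters. The least such ordinal is $\sg$.
\end{definition}

The ordinal $\sg$ is countable and admissible, and larger than the first recursively Mahlo ordinal. It is the closure ordinal of $\Sigma^1_1$ inductive definitions \cite{RA}.

\section{Definable countable closed linear orderings}

We first rewrite the `unbounded sums' of \cite{BGP} as trees. The trees are allowed to be ill-founded, because a $\Sigma^1_1$ condition cannot exclude this.

\begin{definition}
A \emph{tree} is a nonempty set $t$ of finite sequences from $\{\pm1/n:n\ge1\}$ which is closed under initial segments. We order $t$ lexicographically, after padding its members with zeros. The empty sequence is the \emph{root}. If $\langle d\rangle\in t$, the sequences beginning with $d$ form a \emph{block} of $t$. This block is a copy of the tree $\{\tau:\langle d\rangle^\frown\tau\in t\}$, which we call a \emph{left option} of $t$ if $d<0$ and a \emph{right option} if $d>0$.

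A \emph{term} is a tree in which, at every node, each left option occurs infinitely often on the left and each right option infinitely often on the right.
\end{definition}

As an ordering, a term has the form
\begin{equation}\label{sum}
B_0+B_1+\dots+a+\dots+B_1'+B_0',
\end{equation}
where $a$ is the root, the other summands are the blocks, and either side may be absent. Every neighborhood of the root contains all but finitely many blocks.

For a well-founded term let $\rk(t)=\sup\{\rk(u)+1:u\text{ is an option of }t\}$. By induction, $t$ is a cclo, its blocks are clopen, its root has rank $\rk(t)$, and its other points have smaller rank. We write $s\equiv t$ if there are root-preserving embeddings in both directions.

Suppose we have two sums of cclo's of the form \eqref{sum}, and each block of the first embeds into infinitely many blocks on the same side of the second. Choose target blocks with increasing indices and send the middle point to the middle point. This gives an embedding, which we say is obtained \emph{block by block}.

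\begin{lemma}\label{terms}
\begin{enumerate}
\item[(a)] An ill-founded term has a subset ordered like $\Q$.
\item[(b)] A well-founded term has a root-preserving embedding into every neighborhood of its root.
\item[(c)] For well-founded terms, $s\preceq t$ iff $s$ embeds into an option of $t$, or
\begin{enumerate}
\item[$(*)$] each option of $s$ embeds into an option of $t$ on the same side.
\end{enumerate}
If $(*)$ holds, there is a root-preserving embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some option $u$ is ill-founded. There are two copies of $u$ with a point between them. Repeating this inside both copies, and so on, we obtain points ordered like the dyadic rationals.

Part (b) and the last sentence of (c) are obtained block by block. Now let $h:s\to t$ be an embedding. If $h$ sends the root into a block, it sends a neighborhood of the root into that block, and by (b) $s$ embeds into an option. Otherwise $h$ preserves the root. Then the root of each block of $s$ goes into a block of $t$ on the same side, and the same argument gives $(*)$.
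\end{proof}

\begin{definition}
A \emph{regular piece} of a cclo with \emph{center} $a$ is a clopen interval $U\ni a$ for which there are a well-founded term $t$ and embeddings $U\to t$ and $t\to U$ exchanging $a$ and the root. We call $t$ a term for $U$. Both $\rk(t)$ and $\cb(U)$ then equal the rank of $a$.
\end{definition}

The next lemma is essentially the decomposition theorem of \cite{BGP}.

\begin{lemma}\label{pieces}
Every point of a cclo $A$ is the center of arbitrarily small regular pieces. Moreover, $A$ is a finite sum of regular pieces whose centers include $\min A$ and $\max A$.
\end{lemma}

\begin{proof}
Let $A\subseteq\R$. We use induction on $\alpha=\cb(A)$. Given $a\in A$, take a small clopen interval around $a$ in which all other points have smaller rank than $a$. If $a$ is not a limit from the left, discard the part to its left. Otherwise cut this part at reals outside $A$ which increase to $a$. By the induction hypothesis it becomes an $\omega$-sum of regular pieces. By Theorem~\ref{wqo} we can discard finitely many initial pieces so that each remaining one embeds into infinitely many later ones. Do the same on the right. Let $t$ be a term whose options are terms for the remaining pieces, on the appropriate sides. The required embeddings are obtained block by block.

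For the second assertion, choose disjoint regular pieces centered at the endpoints and at the points of rank $\alpha$. What is left consists of finitely many clopen intervals of smaller rank.
\end{proof}

\begin{lemma}\label{shrink}
Let $A\subseteq\R$ be a cclo and let $B_n\subseteq A$ be closed sets with $\cb(B_n)<\delta$ for all $n<\omega$. There are a closed $A'\subseteq A$ containing the endpoints, with $\cb(A')\le\delta$, and embeddings $h_n:A\to A$ fixing the endpoints, with $h_n[B_n]\subseteq A'$.
\end{lemma}

\begin{proof}
Write $A=U_0+\dots+U_k$ as in Lemma~\ref{pieces}, with centers $a_i$. By Lemma~\ref{terms}(b) there is an embedding $h_n$ which fixes each $a_i$ and maps $U_i$ into itself, to within $2^{-n}$ of $a_i$. Put $A'=\{a_0,\dots,a_k\}\cup\bigcup_nh_n[B_n]$. A real different from the $a_i$ has a neighborhood meeting only finitely many $h_n[B_n]$. Hence $A'$ is closed, and its $\delta$-th derivative is contained in $\{a_0,\dots,a_k\}$.
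\end{proof}

We now replace terms by finite objects.

\begin{definition}
A \emph{name} of \emph{level} $\beta<\omega_1$ is a triple $n=(\beta,E^-,E^+)$, where $E^-$ and $E^+$ are finite sets of names of level less than $\beta$. We write $|n|=\beta$. By recursion on the level, let $t(n)$ be a term whose left options are the countably many $t(m)$ with
\[ |m|<\beta\quad\text{and}\quad t(e)\npreceq t(m)\text{ for all }e\in E^-, \]
and whose right options are defined in the same way from $E^+$. By Lemma~\ref{terms}(c), the arrangement of the options does not affect $t(n)$ up to $\equiv$.
\end{definition}

\begin{lemma}\label{names}
If $t$ is a well-founded term of rank $\beta$, then $t\equiv t(n)$ for a name $n$ of level $\beta$.
\end{lemma}

\begin{proof}
We use induction on $\beta$. Consider the names $m$ of level less than $\beta$ such that $t(m)$ embeds into no left option of $t$. By Theorem~\ref{wqo} there is a finite set $E^-$ of them such that each of these $t(m)$ lies above some $t(e)$, $e\in E^-$. Define $E^+$ symmetrically and put $n=(\beta,E^-,E^+)$.

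The left options of $t(n)$ are exactly those $t(m)$, $|m|<\beta$, which embed into a left option of $t$. By the induction hypothesis, each left option of $t$ is equivalent to one of them. The same holds on the right. So $(*)$ holds in both directions.
\end{proof}

If $\Lambda$ is a linear ordering of a subset of $\omega$, a \emph{name over $\Lambda$} is formed with elements of $\Lambda$ in place of ordinals. It is coded by a natural number.

\begin{lemma}\label{effective}
There is a $\Sigma^1_1$ relation $R(\Lambda,n,t)$ with the following property. If $\Lambda$ is a well-ordering and $n$ is a name over $\Lambda$, then exactly one $t$ satisfies $R(\Lambda,n,t)$, and it is a version of $t(n)$. In particular this $t$ is hyperarithmetical in $\Lambda$.
\end{lemma}

\begin{proof}
Lemma~\ref{terms}(c) and the definition of $t(n)$ express the truth of $t(m)\preceq t(n)$ arithmetically in terms of other comparisons of this form. In each of them the pair $(\max(|m|,|n|),|n|)$ is lexicographically smaller. So for well-ordered $\Lambda$, exactly one binary relation on names satisfies these equations. It determines the options of every $t(n)$. Placing the $i$-th copy of an option $t(m)$ at $\pm1/(\langle m,i\rangle+1)$, we obtain $t(n)$ arithmetically from this relation. Let $R$ say that some relation satisfies the equations and that $t$ is the tree obtained from it.
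\end{proof}

It remains to eliminate the ordinals. Write $\Lambda\res\lambda$ for the part of $\Lambda$ strictly below $\lambda$.

\begin{definition}
A countable ordinal $\alpha$ is \emph{definable} if there is a $\Sigma^1_1$ set $D_\alpha$ of linear orderings whose well-ordered members are exactly the codes of $\alpha$. We then say that $\lambda\in\Lambda$ \emph{marks} $\alpha$ if $\Lambda\res\lambda\in D_\alpha$.
\end{definition}

\begin{lemma}\label{definable}
Every $\alpha<\sg$ is definable. On the other hand, a $\Sigma^1_1$ set which contains a code of $\sg$ also contains a code of a smaller ordinal.
\end{lemma}

\begin{proof}
For the second assertion, reflect the statement `$\omega$ exists, there is no largest ordinal, and the ordinals are isomorphic to a member of the given set'.

We prove the first assertion by induction. Recursive ordinals are definable, and so are successors of definable ordinals. So let $\alpha<\sg$ be a nonrecursive limit ordinal, and assume that all smaller ordinals are definable.

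\emph{Case 1: there is $\beta<\alpha$ all of whose codes compute a code of $\alpha$.} Then $\beta$ is infinite. For a bijection $g$ from $\omega$ onto a linear ordering, let $x_g$ be the induced ordering of $\omega$. The Polish space of bijections $g:\omega\to\beta$ is covered by the analytic sets
\[ \{g:\text{program $e$ with oracle $x_g$ computes a code of $\alpha$}\},\qquad e<\omega. \]
By the Baire category theorem, one of these sets, say the $e$-th, is comeager among the $g$ which extend some finite sequence $\langle\gamma_0,\dots,\gamma_{k-1}\rangle$.

Put $\Lambda$ into $D_\alpha$ if there are $\lambda\in\Lambda$ marking $\beta$ and a bijection $g:\omega\to\Lambda\res\lambda$ with $g(i)$ marking $\gamma_i$ for $i<k$, such that the following set is nonmeager: the set of permutations $\pi$ fixing $0,\dots,k-1$ for which program $e$ with oracle $x_{g\circ\pi}$ computes a copy of $\Lambda$. This is $\Sigma^1_1$ by Fact~\ref{dst}(c). If $\Lambda$ is well-ordered and $\lambda,g$ mark the ordinals as stated, then comeagerly many $\pi$ fixing $0,\dots,k-1$ give a code of $\alpha$. So a well-ordering belongs to $D_\alpha$ iff it has type $\alpha$.

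\emph{Case 2: otherwise.} Now every $\beta<\alpha$ has a code $x$ such that all $x$-recursive well-orderings are shorter than $\alpha$. Since $\alpha$ is not reflecting, there is an existential second-order statement $\phi(p)$ which holds in $L_\alpha$ but in no earlier level containing $p$. Unwinding the definition of the constructible hierarchy, we obtain a finite description of $p$ in terms of formulas and finitely many ordinals $\gamma_i<\alpha$. It denotes $p$ in every $L_\beta$ with $\beta$ above the $\gamma_i$.

A copy of $L_\beta$ is obtained from any code of $\beta$ by an arithmetical transfinite recursion, and the $\gamma_i$ can be marked. Hence there is a $\Sigma^1_1$ set $S$ such that a well-ordering of type $\beta$ belongs to $S$ iff $\beta$ is above the $\gamma_i$ and $L_\beta\models\phi(p)$. The least such $\beta$ is $\alpha$.

Take orderings $K_x$ for $S$ as in Fact~\ref{dst}(b). Put $\Lambda$ into $D_\alpha$ if $\Lambda\in S$ and, for every $\lambda\in\Lambda$, there are a copy $x$ of $\Lambda\res\lambda$ and a strictly increasing map $K_x\to\Lambda$. This is $\Sigma^1_1$. By the case assumption, all codes of $\alpha$ belong to $D_\alpha$. Conversely, a well-ordering in $D_\alpha$ belongs to $S$ while none of its proper initial segments does, so it has type $\alpha$.
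\end{proof}

Write $\Lambda\trianglelefteq t$ if there is a map from the finite descending sequences of $\Lambda$ into the tree $t$ which preserves proper extension. This relation is $\Sigma^1_1$. If $t$ is well-founded, it holds iff $\Lambda$ is a well-ordering of type at most $\rk(t)$.

\begin{theorem}\label{defterm}
Let $t$ be a well-founded term with $\rk(t)<\sg$. There is a $\Sigma^1_1$ set $S_t$ of terms which has a well-founded member, and all of whose well-founded members $s$ satisfy $s\equiv t$.
\end{theorem}

\begin{proof}
Let $\alpha=\rk(t)$, and let $t\equiv t(n)$ with $|n|=\alpha$. The finitely many ordinals occurring in $n$ are definable. Put a term $s$ into $S_t$ if there are a linear ordering $\Lambda$ and a name $n'$ over $\Lambda$ such that:
\begin{enumerate}
\item[(i)] $\Lambda$ has a greatest element $\lambda$, which marks $\alpha$;
\item[(ii)] $n'$ arises from $n$ by replacing each ordinal by an element which marks it;
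\item[(iii)] $R(\Lambda,n',s)$ and $\Lambda\res\lambda\trianglelefteq s$.
\end{enumerate}
Since $\rk(t(n))=\alpha$, a code of $\alpha+1$ yields a well-founded member. If $s\in S_t$ is well-founded, then $\Lambda$ is well-ordered by (iii). So the marks are correct, and $s\equiv t(n)$ by Lemma~\ref{effective}.
\end{proof}

\section{G\"odel logics}\label{sec:goedel}

Earlier separation results concern special families of truth value sets. Preining \cite{Prei} separated a family of countable sets by Cantor--Bendixson analysis. The logics of countable linear Kripke frames with constant domains are exactly the G\"odel logics \cite{BP07}, and Minari, Takano and Ono \cite{MTO} showed that the ordinals below $\omega^\omega$, taken as frames, have distinct logics. Beckmann and Preining \cite{BP15} separated these frames, and also their reverses, using one monadic predicate. The general question of an intensional characterization of G\"odel logics is raised, for example, in \cite{BGL}.

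As for complexity, Baaz, Preining and Zach \cite{BPZ} characterized the recursively enumerable G\"odel logics. H\'ajek \cite{Hajek} showed that a truth value set of order type $\omega+1$ has a $\Pi^0_2$-complete logic, and that the logic of the reverse type is not arithmetical. Aguilera, Byd\v zovsk\'y and Fern\'andez-Duque proved that the latter is $\Pi^1_1$-complete \cite{ABF1}, and went on to determine the complexity for conversely well-ordered sets \cite{ABF2}. Their work is the closest predecessor of Theorem~\ref{complexity}, and we claim no novelty for that case of it.

\subsection{Syntax and semantics}

Our language is relational, has no equality, and has countably infinitely many predicate symbols of each arity. Formulas are built with $\bot,\wedge,\vee,\to,\forall,\exists$. The connectives $\neg$ and $\leftrightarrow$ are the usual abbreviations. A formula is \emph{monadic} if all its predicate symbols are unary.

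\begin{definition}
A \emph{G\"odel set} is a closed set $V$ with $\{0,1\}\subseteq V\subseteq[0,1]$. A \emph{valuation} $v$ into $V$ has a nonempty universe and interprets predicate symbols by $V$-valued functions on it. The symbols $\bot,\wedge,\vee,\forall,\exists$ are evaluated by $0,\min,\max,\inf,\sup$. The value of $a\to b$ is $1$ if $a\le b$, and $b$ otherwise.

For sentences, $\Gamma\models_V\vhi$ means that every valuation into $V$ which gives the value $1$ to all members of $\Gamma$ gives it to $\vhi$. The logic $\G V$ is $\{\vhi:\emptyset\models_V\vhi\}$.
\end{definition}

By the L\"owenheim--Skolem theorem for valuations, countable universes suffice \cite{BGP,BPZ}. Hence `$\vhi\notin\G V$' is a $\Sigma^1_1$ relation between $\vhi$ and a code of $V$.

\begin{definition}
$\Age(V)$ is the class of chains $N$ which have an embedding into $V\setminus\{1\}$ sending $\min N$ to $0$. We write $V\sqsubseteq W$ for $\Age(V)\subseteq\Age(W)$. We distinguish three kinds of G\"odel sets, and define a rank $r(V)$ for each.
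\begin{enumerate}
\item[I.] $V$ is countable. Put $r(V)=\cb(V)$.
\item[II.] $V$ is uncountable and $0\notin\ker V$. Let $r(V)$ be the rank of the point $0$.
\item[III.] $0\in\ker V$. Put $r(V)=0$.
\end{enumerate}
A set $V$ of kind II has a countable clopen initial segment. A regular piece $A$ of this segment with center $0$ is called a \emph{germ} of $V$. It satisfies $\cb(A)=r(V)$.
\end{definition}

The relation $\sqsubseteq$ comes down to embeddability of cclo's.

\begin{lemma}\label{ages}
\begin{enumerate}
\item[(a)] If $W$ is of kind III, then $\Age(W)$ contains all chains. If $W$ is of kind II, it contains every chain $N$ with a nonempty clopen initial segment which embeds into $W$, the least element going to $0$. In particular it contains all chains whose least element is isolated.
\item[(b)] For $V$ of kind I, $V\sqsubseteq W$ iff $V\cap[0,c]\in\Age(W)$ for all $c\in[0,1)$.
\item[(c)] For $V$ of kind II with germ $A$, $V\sqsubseteq W$ iff $W$ is uncountable and $A\in\Age(W)$.
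\item[(d)] For $V$ of kind III, $V\sqsubseteq W$ iff $W$ is of kind III.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $W$ be uncountable and $p=\min\ker W$. Take a countable dense subset of $\ker W$ consisting of two-sided limit points of $\ker W$, and add $p$. This set is ordered like $\Q\cap[0,1)$, and its order topology is its usual topology. Any chain $N$ embeds into an ordering of this type with the least element preserved: insert a copy of $\Q$ between any two adjacent elements, and append one more. So $N$ has an embedding $e$ into $\ker W\setminus\{1\}$ with $e(\min N)=p$. This settles the case $p=0$.

If $p>0$, let $h$ be the given embedding of an initial segment, and choose $\varepsilon\in(0,p)\setminus W$. Use $h$ on the clopen initial segment $h^{-1}[0,\varepsilon]$ and $e$ on its complement.

Part (b) is immediate. If $V$ is uncountable, its age contains a chain with a subset ordered like $\Q$, so $V\sqsubseteq W$ forces $W$ to be uncountable. This gives one direction of (c). For the other, if $h$ witnesses $N\in\Age(V)$, apply (a) to $h^{-1}[A]$. For (d), note that if $\Q\cap[0,1]\in\Age(W)$, then every neighborhood of $0$ in $W$ is uncountable.
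\end{proof}

For a cclo $A$, let $A^\I$ and $A^\II$ be G\"odel sets of order types $A+1$ and $A+[0,1]$. By Lemma~\ref{ages}, $A\preceq_0B$ implies $A^k\sqsubseteq B^k$ for $k\in\{\I,\II\}$. A set of kind II with germ $A$ has the same age as $A^\II$.

\subsection{Equality and inclusion of logics}

\begin{theorem}\label{main}
Let $V$ and $W$ be G\"odel sets.
\begin{enumerate}
\item[(a)] The relation $\models_W$ is contained in $\models_V$ iff $V\sqsubseteq W$.
\item[(b)] Suppose $r(V)<\sg$. Then $\G W\subseteq\G V$ iff $V\sqsubseteq W$, and $\G V=\G W$ iff $\Age(V)=\Age(W)$.
\item[(c)] In general, $\G W\subseteq\G V$ iff every existential second-order sentence about $<$ which holds in some member of $\Age(V)$ holds in some member of $\Age(W)$. If the inclusion fails, it fails for a monadic sentence.
\item[(d)] The bound in \textup{(b)} is exact. G\"odel sets of order types $\sg+1$ and $\sg+2$ have rank $\sg$ and different ages, but the same logic.
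\end{enumerate}
\end{theorem}

The proof takes several lemmas. The first rests on the cut-off argument of \cite{BGP,BPZ}. A \emph{countermodel to $(\Gamma,\vhi)$ over a chain $N$} is a valuation with countable universe into $N+\{1\}$ such that the suprema and infima needed to evaluate $\Gamma\cup\{\vhi\}$ exist, all members of $\Gamma$ get the value $1$, and $\vhi$ does not.

\begin{lemma}\label{counter}
$\Gamma\not\models_V\vhi$ iff there is a countermodel to $(\Gamma,\vhi)$ over some $N\in\Age(V)$. Hence, if $V\sqsubseteq W$, then $\models_W$ is contained in $\models_V$, and $\G W\subseteq\G V$.
\end{lemma}

\begin{proof}
An embedding witnessing $N\in\Age(V)$, extended by $1\mapsto1$, preserves the connectives and all existing suprema and infima. So it carries a countermodel into $V$.

Conversely, let $v$ witness $\Gamma\not\models_V\vhi$ and have a countable universe. Let $X$ be the countable set of values of sentences with parameters, and choose a real $b\notin X$ with $v(\vhi)<b<1$. The map which fixes $[0,b)$ and sends $(b,1]$ to $1$ commutes with the connectives on $X$, and with every supremum or infimum of a subset of $X$ which lies in $X$. Composing $v$ with it, we get a witness whose values lie in $X_0\cup\{1\}$, where $X_0=X\cap[0,b)$.

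Let $Z$ be the closure of $X_0$. Let $N$ consist of $X_0$, $\max Z$, and the endpoints of the bounded complementary intervals of $Z$. Our witness is a countermodel over the chain $N$. Suppose $x\in N$ is positive and has no immediate predecessor in $N$. Then $x$ is not the right endpoint of a complementary interval, so it is the real supremum of $X_0\cap[0,x)$. The same argument applies on the right. Thus the inclusion of $N$ in $V\setminus\{1\}$ is continuous for the order topology.
\end{proof}

Next we interpret classical logic on the truth values themselves. We use negation relative to a fixed sentence, as in Friedman's translation \cite{Friedman}. The idea of coding relations by the values of monadic predicates is used in \cite{BCF}.

\begin{lemma}\label{coding}
Fix a finite classical relational language containing $=$ and $<$. There are monadic sentences $C$ and $\Ax$, and an effective translation $\theta\mapsto\theta^*$ into monadic sentences, such that for every theory $\Theta$ and every G\"odel set $V$,
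\[ \{\Ax\}\cup\Theta^*\not\models_VC\iff\Theta\text{ has a model whose ordering is in }\Age(V). \]
For $\Theta=\{\theta\}$, this is also equivalent to $\vhi_\theta\notin\G V$, where $\vhi_\theta$ is $(\Ax\wedge\theta^*)\to C$.
\end{lemma}

\begin{proof}
Let $k\ge2$ bound the arities. We use unary predicates $P=P_1,\dots,P_k$, $P'$, $P''$, and one unary predicate $Q_R$ for each further relation symbol $R$. Put
\[ C:=\exists xP(x),\qquad [\psi]:=(\psi\to C)\to C. \]
Consider a valuation $v$ with $c=v(C)<1$. The value of $[\psi]$ is $1$ if $v(\psi)>c$, and $c$ otherwise. On $\{c,1\}$ the binary connectives and the quantifiers act classically, with $c$ as `false'. If at least one of $\psi,\psi'$ has value at most $c$, then $[\psi\to\psi']$ is true iff $v(\psi)\le v(\psi')$, and $[\psi\leftrightarrow\psi']$ is true iff the values are equal.

The translation commutes with $\wedge,\vee,\to,\forall,\exists$, sends $\bot$ to $C$, and satisfies
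\begin{align*}
(x=y)^*&:=[P(x)\leftrightarrow P(y)],\qquad (x<y)^*:=[P(y)\to P(x)]\to C,\\
R(x_1,\dots,x_j)^*&:=\exists z\Big([Q_R(z)]\wedge\bigwedge_{i\le j}[P_i(z)\leftrightarrow P(x_i)]\Big).
\end{align*}
These formulas define a classical structure on the set $N\subseteq[0,c]$ of values of $P$, with its natural ordering. We have $v(\theta^*)=1$ iff $N\models\theta$, and $v(\theta^*)=c$ otherwise.

Let $\lambda(x)$ say that $x$ is a limit from the left, that is, $x$ is not least and has no immediate predecessor. Let $\rho(x)$ say that $x$ is a limit from the right. Put $F(x,y):=(P'(x)\leftrightarrow P'(y))\wedge P''(y)$. Let $\Ax$ be the conjunction of
\begin{gather}
(\text{there is a greatest element})^*\wedge\exists x[\neg P(x)],\label{a1}\\
\forall x\Big(\rho^*(x)\to\big[\,\forall y\big((P(y)\to P(x))\vee P(y)\big)\to P(x)\big]\Big),\label{a2}\\
\forall x\Big(\lambda^*(x)\to[P(x)\to\exists yF(x,y)]\Big),\label{a3}\\
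\forall x\Big(\lambda^*(x)\to\forall y\exists w\big((w<x)^*\wedge[F(x,y)\to P(w)]\big)\Big).\label{a4}
\end{gather}
Suppose that $v(\Ax)=1$ and that the universe is countable. By \eqref{a1}, $N$ is a chain with least element $0$. The subformula $\forall y(\dots)$ in \eqref{a2} has the value $\inf\{b\in N:b>P(x)\}$. So \eqref{a2} says that the inclusion $N\to V$ is continuous from the right. By \eqref{a3} and \eqref{a4}, each left limit point of $N$ is at most the real supremum of the smaller elements of $N$. So the inclusion is also continuous from the left, and $N\in\Age(V)$.

Conversely, let $N\models\Theta$ have its ordering in $\Age(V)$, and identify $N$ with its image in $V$. Each of the countably many left limit points $a$ has infinitely many predecessors. Hence there is an injective function $u$ on these points with $u(a)\in N$ and $u(a)<a$. Take the universe $N^k$ and put $P_i(z)=z_i$. Let $Q_R(z)$ be $1$ if $R(z_1,\dots,z_j)$ holds. If $z_1$ is a left limit point, put $P'(z)=u(z_1)$, and if in addition $z_2<z_1$, put $P''(z)=z_2$. All remaining values are $0$.

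Then $c=\max N<1$, the structure defined above is $N$, and \eqref{a1} and \eqref{a2} hold. Let $x_1=a$ be a left limit point. As $y$ ranges over the tuples with $y_1=a$, the value $F(x,y)$ ranges over all elements of $N$ below $a$. For every other $y$ we have $F(x,y)\le u(a)$. This gives \eqref{a3} and \eqref{a4}.

Finally, $v(\vhi_\theta)<1$ iff $v(C)<1$ and $v(\Ax\wedge\theta^*)=1$.
\end{proof}

\begin{remark}
The kind of a G\"odel set can be read off from its logic. If $\theta$ says that a unary predicate defines a densely ordered set with at least two points, then $\vhi_\theta\notin\G V$ iff $V$ is uncountable. If $\theta$ says this of the whole ordering, then $\vhi_\theta\notin\G V$ iff $V$ is of kind III.
\end{remark}

To pass from first-order conditions to $\Sigma^1_1$ conditions we must exclude nonstandard models of arithmetic. As in \cite{Hajek,ABF1}, this is done by mapping the model monotonically into the truth values.

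\begin{lemma}\label{analytic}
Let $\cK$ be a $\Sigma^1_1$ set of infinite chains. From an index of $\cK$ one can compute monadic sentences $\vhi^\I_\cK$ and $\vhi^\II_\cK$ with the following properties.
\begin{enumerate}
\item[(a)] If $\cK$ meets $\Age(V)$, then $\vhi_\cK^\I\notin\G V$. The converse holds for $V$ of kind~I.
\item[(b)] Suppose that no member of $\cK$ has an isolated least element. If $\cK$ meets $\Age(V)$, then $\vhi_\cK^\II\notin\G V$. The converse holds for $V$ of kind I or II.
\end{enumerate}
If $\cK$ is $\Sigma^1_1$ in a real parameter, the same holds with statements $\Gamma\not\models_VC$ in place of $\vhi\notin\G V$.
\end{lemma}

\begin{proof}
There is an arithmetical formula $\eta$ such that an ordering $<$ of $\omega$ is isomorphic to a member of $\cK$ iff $\eta(<,X)$ holds for some $X\subseteq\omega$. Representing functions by their graphs, let $\theta$ say the following.
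\begin{enumerate}
\item[(i)] With $+$, $\cdot$ and a second ordering $<'$, the universe is the nonnegative part of a discretely ordered commutative ring in which every element is even or odd.
\item[(ii)] $\eta(<,X)$ holds in this arithmetic, for a new predicate $X$.
\item[(iii)] A function $g$ is strictly increasing or strictly decreasing from $<'$ to $<$.
\end{enumerate}
For (b) we add that $g$ is decreasing, and that the infimum of its range is the least element. In each case our sentence is $\vhi_\theta$. Every member of $\cK$ expands to a model of $\theta$ with standard arithmetic. This proves the direct implications.

For the converses, take a model of $\theta$ whose ordering is in $\Age(V)$. It suffices to show that its arithmetic is standard. Two elements at infinite distance have a rounded midpoint at infinite distance from both. So if $a$ is nonstandard, the interval from $a$ to $2a$ has a subset ordered like $\Q$. By (iii), $V$ then has such a subset and is uncountable. In case (b), as $a$ can be taken arbitrarily large, every neighborhood of $0$ in $V$ has such a subset, and $V$ is of kind III.

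A real parameter is represented by another unary predicate, with axioms stating which numerals satisfy it. We then apply Lemma~\ref{coding} to the resulting theory.
\end{proof}

The next lemma is the main step. It provides characteristic sentences, which play the role that Jankov formulas play for finite Heyting algebras.

\begin{lemma}\label{char}
Let $A$ be a cclo with $\cb(A)<\sg$. There is a monadic sentence $\chi_A$ such that, for every G\"odel set $W$,
\[ \chi_A\notin\G W\iff A\in\Age(W). \]
For a cclo $A$ of arbitrary rank there is a pair $(\Gamma_A,C)$ such that $\Gamma_A\not\models_WC$ iff $A\in\Age(W)$.
\end{lemma}

\begin{proof}
For finite $A$, apply Lemma~\ref{coding} to a sentence fixing the number of elements. Let $A$ be infinite. Write $A=U_0+\dots+U_k$ as in Lemma~\ref{pieces}, and let $t_i$ be a term for $U_i$. The center of $U_0$ is $\min A$, so $t_0$ has no left options.

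Let $\cK$ be the $\Sigma^1_1$ set of infinite chains isomorphic to a sum $s_0+\dots+s_k$, where $s_i\in S_{t_i}$ (Theorem~\ref{defterm}), $s_0$ has no left options, and $s_0$ has right options iff $t_0$ does. Some member of $\cK$ has all its $s_i$ well-founded. Every such member $N$ satisfies $N\preceq_0A\preceq_0N$. Let $\chi_A$ be $\vhi_\cK^\I$ if $\min A$ is isolated, and $\vhi_\cK^\II$ otherwise. If $A\in\Age(W)$, then $\cK$ meets $\Age(W)$, so $\chi_A\notin\G W$.

Assume now that $\chi_A\notin\G W$. If $W$ is of kind III, or if $W$ is of kind II and $\min A$ is isolated, then $A\in\Age(W)$ by Lemma~\ref{ages}(a). In the other cases, Lemma~\ref{analytic} gives a member $N=s_0+\dots+s_k$ of $\cK\cap\Age(W)$.

If $W$ is countable, all $s_i$ are well-founded by Lemma~\ref{terms}(a). Then $A\preceq_0N$ and we are done.

It remains to treat $W$ of kind II when $\min A$ is not isolated. The root of $s_0$ is sent to $0$. By continuity, all but finitely many blocks of $s_0$ are sent into a germ of $W$. These blocks include copies of all options of $s_0$, so $s_0$ is well-founded and $s_0\equiv t_0$. Hence $U_0$ embeds into $W$ with its least element going to $0$. By Lemma~\ref{ages}(a), $A\in\Age(W)$.

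For arbitrary rank, replace $S_{t_i}$ by $\{t_i\}$ and use the version of Lemma~\ref{analytic} with a parameter.
\end{proof}

\begin{lemma}\label{rank}
From $k\in\{\I,\II\}$ and an index of a $\Sigma^1_1$ set $S$ of linear orderings, one can compute a monadic sentence $\psi^k_S$ such that, for every $V$ of kind $k$:
\begin{enumerate}
\item[(a)] if $S$ contains a well-ordering of type less than $r(V)$, and $V$ is not of order type $\omega+1$, then $\psi_S^k\notin\G V$;
\item[(b)] if $\psi^k_S\notin\G V$, then $S$ contains a well-ordering of type at most $r(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a chain $N$ \emph{large} if there are $\Lambda\in S$ and a term $s$ with $\Lambda\trianglelefteq s$ and $s\preceq N$. For $k=\I$, let $\cK$ consist of the infinite large chains. For $k=\II$, let it consist of the chains $N$ in which $\min N$ is not isolated and $[\min N,x]$ is large for all $x>\min N$. These sets are $\Sigma^1_1$. Put $\psi_S^k=\vhi_\cK^k$.

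(a) Let $\beta<r(V)$ be the type of a member of $S$. If $V$ is of kind I, then $V^{(\beta)}$ is infinite, so some point below $1$ has rank at least $\beta$. As $V$ is infinite and not of type $\omega+1$, it also has a limit point below $1$. By Lemma~\ref{pieces}, $V\cap[0,c]\in\cK$ when $c<1$ is above both points. If $V$ is of kind II, any germ of $V$ belongs to $\cK$, by Lemma~\ref{terms}(b).

(b) By Lemma~\ref{analytic}, $\cK$ meets $\Age(V)$. So there are $\Lambda\in S$ and a term $s$ with $\Lambda\trianglelefteq s$ such that $s$ embeds into $V$ (kind I) or into a germ of $V$ (kind II). Then $s$ is well-founded and $\rk(s)\le r(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In (a) and (b), the implications from ages to logics are in Lemma~\ref{counter}.

Suppose that $r(V)<\sg$ and $\G W\subseteq\G V$. By Lemma~\ref{char}, every cclo of rank at most $r(V)$ in $\Age(V)$ belongs to $\Age(W)$. By the remark after Lemma~\ref{coding}, $W$ is uncountable if $V$ is, and of kind III if $V$ is. Lemma~\ref{ages}(b)--(d) now gives $V\sqsubseteq W$. The same argument with the pairs $(\Gamma_A,C)$ proves~(a).

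Suppose that $r(V)<\sg$ and $\G V=\G W$. Then $V$ and $W$ are of the same kind. If $r(W)\ge\sg$, this kind is I or II, and Lemma~\ref{rank} with $S=D_{r(V)+1}$ gives a sentence in $\G V\setminus\G W$. So $r(W)<\sg$, and the previous paragraph applies in both directions. This proves (b).

(c) If every monadic sentence of $\G W$ is in $\G V$, the condition on second-order sentences follows from Lemma~\ref{coding}. Assume this condition, and let $\vhi\notin\G V$. There is a countermodel to $(\emptyset,\vhi)$ over some $N\in\Age(V)$. If $N$ is finite, it is characterized by a first-order sentence, so $N\in\Age(W)$ and $\vhi\notin\G W$.

If $N$ is infinite, we may take the universe of the countermodel to be $N$ itself, because elements can be duplicated in the absence of equality. The existence of such a countermodel is an existential second-order property of $N$, with one relation variable for the graph of the truth function of each subformula. So some member of $\Age(W)$ has this property, and $\vhi\notin\G W$ by Lemma~\ref{counter}.

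(d) Both sets have rank $\sg$, since $\omega^{\sg}=\sg$. The first age consists of the successor ordinals below $\sg$. The second contains in addition only $\sg+1$. For an existential second-order sentence, the set of $\Lambda$ such that $\Lambda+1$ satisfies it is $\Sigma^1_1$. So by Lemma~\ref{definable}, if the sentence holds in $\sg+1$, it holds in $\beta+1$ for some $\beta<\sg$. Now apply (c).
\end{proof}

\begin{corollary}
There are exactly $\aleph_1$ entailment relations $\models_V$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{pieces}, \ref{names} and \ref{ages}, an age is determined by a kind and a finite sequence of names. So there are at most $\aleph_1$ ages. Well-ordered G\"odel sets of different types have different ages.
\end{proof}

\begin{corollary}
Let $\alpha\ne\beta$ be nonzero countable ordinals with $\alpha<\sg$. The constant domain logics of the Kripke frames $\alpha$ and $\beta$ differ in a monadic sentence.
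\end{corollary}

\begin{proof}
The truth values of the frame $\alpha$ are its final segments. So its logic is $\G V$, where $V$ is the reverse of $\alpha+1$. The reverse of the interval $[1,\alpha]$ is the longest member of $\Age(V)$. Hence the age determines $\alpha$, and Theorem~\ref{main}(b),(c) applies.
\end{proof}

\subsection{Complexity and the ordinals $\omega_1^G$ and $\omega_1^{GCB}$}

\begin{lemma}\label{single}
For every G\"odel set $V$ there is a sentence $\vhi_V\in\G V$ such that every G\"odel logic containing $\vhi_V$ includes $\G V$. Consequently every G\"odel logic is a $\Pi^1_2$ set.
\end{lemma}

\begin{proof}
By Theorem~\ref{wqo} and Lemma~\ref{ages}, $\sqsubseteq$ is a wqo on each kind, and hence on all G\"odel sets. If there is no such sentence, we can choose sets $W_n$ and sentences $\vhi_n\in\G V\setminus\G{W_n}$ with $\vhi_0,\dots,\vhi_{n-1}\in\G{W_n}$. Take $i<j$ with $W_i\sqsubseteq W_j$. Then $\vhi_i\in\G{W_j}\subseteq\G{W_i}$, a contradiction.

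It follows that $\psi\in\G V$ iff every G\"odel set $W$ satisfies $\vhi_V\notin\G W$ or $\psi\in\G W$. This condition is $\Pi^1_2$.
\end{proof}

We have $r(V)=0$ iff $V$ is finite, or $V$ is uncountable with $0$ isolated or in the kernel. These are precisely the recursively enumerable cases found in \cite{BPZ}. For order type $\omega+1$ the logic is $\Pi^0_2$-complete \cite{Hajek}. The next theorem treats all other G\"odel sets. Hardness refers to many-one reductions.

\begin{theorem}\label{complexity}
Let $V$ be a G\"odel set which is not of order type $\omega+1$.
\begin{enumerate}
\item[(a)] If $0<r(V)<\ck$, then $\G V$ is $\Pi^1_1$-complete.
\item[(b)] If $\ck\le r(V)<\dl$, then $\G V$ is $\Delta^1_2$, and is both $\Pi^1_1$-hard and $\Sigma^1_1$-hard.
\item[(c)] If $r(V)\ge\dl$, then $\G V$ is $\Pi^1_2$-complete.
\end{enumerate}
The same holds for the monadic fragment of $\G V$.
\end{theorem}

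\begin{proof}
In all three cases $V$ is of kind $k\in\{\I,\II\}$. Let $\Lambda$ be a code of $r(V)+1$, and let $A$ be $V$ itself (kind I) or a germ of $V$ (kind II). By Lemmas~\ref{pieces}, \ref{names} and \ref{effective}, there is a cclo $B$, hyperarithmetical in $\Lambda$, such that $A$ and $B$ embed into each other with both endpoints preserved. Embedding $B$ into $\Q$ as in Lemma~\ref{ages}(a) gives an isomorphic closed set whose code is arithmetical in $B$. So some G\"odel set with the same age as $V$ has a code hyperarithmetical in $\Lambda$, and $\G V$ is $\Pi^1_1$ in $\Lambda$. Choosing $\Lambda$ recursive or $\Delta^1_2$ gives the upper bounds in (a) and (b). The upper bound in (c) is Lemma~\ref{single}.

For the lower bounds, let $Y\subseteq\omega$. In each case we give uniformly $\Sigma^1_1$ sets $S_n$ such that, by Lemma~\ref{rank}, $n\in Y$ iff $\psi^k_{S_n}\notin\G V$.

If $Y$ is $\Sigma^1_1$ and $r(V)>0$, let $S_n$ contain just the empty ordering when $n\in Y$, and nothing otherwise.

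If $Y$ is $\Pi^1_1$ and $r(V)\ge\ck$, let $S_n=\{K_n\}$, where $K_n$ is a recursive ordering which is well-ordered iff $n\in Y$.

If $Y$ is $\Sigma^1_2$ and $r(V)\ge\dl$, use Fact~\ref{dst}(b) to find orderings $K_{n,x}$ such that $n\in Y$ iff some $K_{n,x}$ is well-ordered. Put $S_n=\{K_{n,x}:x\subseteq\omega\}$. If $n\in Y$, there is a $\Delta^1_2$ witness $x$, and then $K_{n,x}$ has type less than $\dl$.
\end{proof}

We recall the ordinals introduced at the end of \cite{BGP}. The ordinal $\omega_1^G$ is the least $\alpha$ such that the logic of every well-ordered G\"odel set is the logic of a well-ordered G\"odel set of type less than $\alpha$. The ordinal $\omega_1^{GCB}$ is the least $\alpha$ such that every G\"odel logic is the logic of a set $V$ with $\cb(V)<\alpha$. It is noted there that both are countable and that $\ck\le\omega_1^G$. The authors ask for estimates, and whether the two ordinals are equal.

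\begin{theorem}\label{ordinals}
$\omega_1^G=\dl+2$ and $\omega_1^{GCB}=\dl+1$.
\end{theorem}

\begin{proof}
Let $k\in\{\I,\II\}$ and let $\vhi$ be a sentence. We first show:
\begin{quote}
If $A$ is a cclo with $\vhi\notin\G{A^k}$, then there is a cclo $B\preceq_0A$ with $\vhi\notin\G{B^k}$ and $\cb(B)<\dl$.
\end{quote}
The set $\mathcal U$ of codes of cclo's $B$ with $\vhi\notin\G{B^k}$ is $\Sigma^1_2$. Choose $\Delta^1_2$ members $B_0,B_1,\dots$ of $\mathcal U$ with $B_i\npreceq_0B_j$ for $i<j$, for as long as this is possible. By Theorem~\ref{wqo} the process stops after finitely many steps. The members of $\mathcal U$ which lie above no $B_i$ then form a $\Sigma^1_2$ set without a $\Delta^1_2$ member. By Fact~\ref{dst}(a) this set is empty, so some $B_i\preceq_0A$. The well-orderings along which the derivatives of $B_i$ reach $\emptyset$ form a nonempty $\Sigma^1_2$ set. So $\cb(B_i)<\dl$, again by Fact~\ref{dst}(a). This proves the claim.

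Let $V$ be of kind I. Each $\vhi\notin\G V$ fails in $(V\cap[0,c])^\I$ for some $c<1$. The claim gives a closed set $B_\vhi\subseteq V\setminus\{1\}$ containing $0$, of rank less than $\dl$, such that $\vhi$ fails in $B_\vhi^\I$. By Lemma~\ref{shrink}, there is a G\"odel set $V'\subseteq V$ of rank at most $\dl$ whose age contains every $B_\vhi$. Then $\G{V'}=\G V$.

If $V$ is of kind II, apply the claim with $k=\II$ to a germ $A$. Lemma~\ref{shrink} gives $A'\subseteq A$ of rank at most $\dl$ with $B_\vhi^\II\sqsubseteq(A')^\II\sqsubseteq V$ for all $\vhi\notin\G V$. So $(A')^\II$ has the logic of $V$. If $V$ is of kind III, it has the logic of $[0,1]$. Thus $\omega_1^{GCB}\le\dl+1$.

Let $W$ have order type $\dl+1$, and let $V$ be well-ordered of at least this type. The sets $B_\vhi\subseteq V$ found above have type less than $\omega^{\dl}=\dl$, so they belong to $\Age(W)$. Since also $W\sqsubseteq V$, we get $\G V=\G W$. Thus $\omega_1^G\le\dl+2$.

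Finally, $r(W)=\dl$, so $\G W$ is $\Pi^1_2$-complete. Every G\"odel set of rank less than $\dl$ has a $\Delta^1_2$ logic. This includes the well-ordered G\"odel sets shorter than $W$. Hence both bounds are attained.
\end{proof}

\begin{remark}
The difference between the two values is due to the convention for ranks. Suppose that the rank of $V$ is instead taken to be the least $\alpha$ with $V^{(\alpha)}=V^{(\alpha+1)}$. This raises ranks by at most one, and those of countable G\"odel sets by exactly one. Every set with the logic $\G W$ is countable. So with this convention the two ordinals are equal, and both are $\dl+2$.
\end{remark}

\subsection{Uncountable frames}

Countable linear Kripke frames with constant domains have only countably many logics \cite{BGP,BP07}. Our coding shows that the restriction on the size of the frames cannot be relaxed.

\begin{theorem}\label{continuum}
Linear Kripke frames of size $\aleph_1$ with constant domains have $2^{\aleph_0}$ different logics.
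\end{theorem}

\begin{proof}
The definition of $\G H$ makes sense for any complete linear ordering $H$ with endpoints $0$ and $1$. Lemma~\ref{coding} remains true for $H$ if we allow models of any size and let $F$ be a binary predicate symbol. In the second half of its proof, put $F(x,y)=y_1$ if $y_1<x_1$, and $F(x,y)=0$ otherwise.

Suppose $H$ is also scattered, and let $J$ be the set of its elements which have an immediate predecessor. Then $x\mapsto\{j\in J:j\le x\}$ is an isomorphism of $H$ onto the initial segments of $J$. So $\G H$ is the constant domain logic of the reverse of $J$. It therefore suffices to find continuum many logics $\G H$ with $H$ complete and scattered and $J$ of size $\aleph_1$.

Given $X\subseteq\{3,4,\dots\}$, take a graph on $\omega$ consisting of disjoint cycles, one of each length in $X$, and isolated vertices. Fix pairwise disjoint stationary sets $T_{\{i,j\}}\subseteq\omega_1$ for $i\ne j$. Let $T_i$ be the union of those $T_{\{i,j\}}$ for which $j$ is not adjacent to $i$. For $i\neq j$, the set $T_i\cap T_j$ is empty if $i$ and $j$ are adjacent, and stationary otherwise.

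Form $H_i$ from $\omega_1+1$ by inserting the reverse of $\omega$ directly after each countable limit ordinal outside $T_i$, and the reverse of $\omega^2$ after the point $p_i=\omega_1$. Let $H=\sum_{i<\omega}H_i+2$. This ordering is complete and scattered, and its set $J$ has size $\aleph_1$. The left limit points in $H_i$ are the limit ordinals. The $p_i$ are the only points of $H$ which are limits from the right of right limit points.

Let $\theta_m$ be a first-order sentence saying the following.
\begin{enumerate}
\item[(i)] The points $q_1,\dots,q_m$ are distinct. Each is a left limit point, and is a limit from the right of right limit points.
\item[(ii)] The functions $f_1,\dots,f_m$ are strictly increasing maps from one subset $M$ into the left limit points. The range of $f_a$ is a cofinal subset of $\{x:x<q_a\}$.
\item[(iii)] If $x$ is a left limit point of the ordering $M$, then for each $a$ we have $f_a(x)=\sup\{f_a(y):y\in M,\ y<x\}$, and $f_a(x)$ or $f_{a+1}(x)$ is a right limit point. Indices are taken modulo $m$.
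\end{enumerate}
If $i_1,\dots,i_m$ is a cycle, then $H\setminus\{1\}$ expands to a model of $\theta_m$. Take $q_a=p_{i_a}$, let $M$ have type $\omega_1$, and let $f_a$ enumerate the countable limit ordinals of $H_{i_a}$.

Conversely, let a model of $\theta_m$ be embedded in $H$. By continuity, $q_a=p_{i_a}$ for distinct $i_1,\dots,i_m$. On a final segment of $M$, each $f_a$ takes values cofinally among the countable limit ordinals of $H_{i_a}$. So this segment can be identified with $\omega_1$, and the $f_a$ become normal functions. They have a club of common fixed points. By (iii), $T_{i_a}\cap T_{i_{a+1}}$ is nonstationary for each $a$. Hence $i_1,\dots,i_m$ is a cycle.

Thus $\vhi_{\theta_m}\notin\G H$ iff $m\in X$, and different sets $X$ give different logics.
\end{proof}

\section*{Questions and future work}

From rank $\sg$ on, different ages can have the same logic, and our criterion there is the second-order one of Theorem~\ref{main}(c). By Theorem~\ref{ordinals}, no new logics appear beyond rank $\dl$. Can the coincidences between these two ordinals be read off from reflection properties of the ordinals in the names?

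The sentences $\chi_A$ use several monadic predicates, whereas one suffices for the separations in \cite{BP15}. Which G\"odel logics are distinguished by sentences with a single monadic predicate?

\end{document}
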